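\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\inc}{\mathbf{N}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\LOGCFL}{\textsf{LOGCFL}}

\title{Liveness and Boundedness of Free-Choice Nets is LOGCFL-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical analysis problems for free-choice Petri nets have been known
since the 1990s to be solvable in polynomial time. This paper determines their
exact complexity. Our tool resembles the unique-target property, proved by Desel,
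Esparza, and Hoffmann for sound deterministic negotiations: where a part of the
system comes to rest does not depend on the choices made inside it. We prove
a similar property for all well-formed free-choice nets, which come without a
decomposition into agents. Our first result is that the resulting summaries can
be computed by graph reachability queries. It implies that well-formedness of
free-choice nets and soundness of free-choice workflow nets are \NL-complete.
We then consider arbitrary markings. Our main result is that deciding whether a
free-choice system is live and bounded is \LOGCFL-complete. The problem is
therefore as hard as context-free parsing, and can be solved in
polylogarithmic parallel time. Finally, we show that reversibility of live and
bounded free-choice systems, and reachability in the reversible ones, are
\PT-complete.
\end{abstract}

\section{Introduction}

Free-choice nets \cite{Hac72,DE95} combine concurrency and choice in a way that
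keeps many analysis problems tractable. The best known example concerns liveness.
Deciding whether a free-choice system is live is co-NP-complete \cite{JLL77},
but deciding whether it is live \emph{and bounded} takes polynomial time
\cite{ES92,DE95}. This result also underlies the verification of business
processes. Soundness of workflow nets is EXPSPACE-complete in general
\cite{BMO22}, and polynomial in the free-choice case \cite{Aal97}.

The known algorithms have two parts. The first checks that the net is
\emph{well-formed}, meaning that it has some live and bounded marking. The
second checks that the given marking puts a token on every siphon. They rely on
linear programming, on the repeated construction of minimal siphons, and on
greatest fixed points, and these methods are sequential. Whether this is
inherent has remained unsettled. As far as we know, neither an upper bound below
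polynomial time nor \PT-hardness has been established for these problems.

We settle the question with a property that has a counterpart in the theory of \emph{negotiations}.
Desel, Esparza, and Hoffmann \cite{DEH16} show that, in a sound deterministic
negotiation, the parties of an atom that are left to run on their own always
stop at the same marking, whichever results they choose. This \emph{unique
target} lets them replace the behavior of an atom by a summary. A net has no
agents, and we use another way of letting a part of it run on its own. We
select one input place in every cluster, and let this place alone trigger the
cluster. Runs then become the derivation trees of a context-free grammar, and in
a well-formed net all derivations of a cluster have the same effect.

We use this fact in two ways. Since the effect does not depend on the choices,
one fixed derivation suffices to compute it. We show that the number of
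occurrences of a transition in this derivation can be obtained by counting the
answers to reachability queries. This puts well-formedness and workflow
soundness in \NL. Further, an unmarked siphon can be certified by a derivation
of linear size in the dual net. This puts liveness and boundedness in \LOGCFL,
the class of problems logspace-reducible to a context-free language. The bound
is tight, because the parsing table of any grammar is a well-formed free-choice
net. For the remaining classical polynomial problems, reversibility and
reachability, we prove \PT-completeness.

\paragraph{Related work.} The closest result is due to Esparza, Kuperberg,
Muscholl, and Walukiewicz \cite{EKMW18}, who prove that soundness of
deterministic negotiations is \NL-complete. They search for anti-patterns along
the paths of the agents, and so they need the decomposition into agents as part
of the input. Their result does not cover arbitrary free-choice workflow nets,
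nor free-choice systems in general. Unique targets are developed into a
decomposition theorem for negotiations in \cite{EMW17}.

The polynomial bound of Esparza and Silva \cite{ES92} was followed by the Rank
Theorem (see \cite{Des92,DE95}) and by faster algorithms \cite{KB92,Kov96}.
Jan\v{c}ar, Best, Devillers, and O\v{s}\v{t}\'adal \cite{JBDO26} have recently
revisited the theory of well-formed nets. Reversibility and reachability in
reversible systems were shown polynomial in \cite{BDE92,DE93}. Without
reversibility, reachability is NP-complete \cite{Esp98}.

Several of our ingredients are classical. Allocations and duality go back to
Hack \cite{Hac72}, and Lemma~\ref{lem:comp} below restates known structure
theory. The link between derivation trees and balance equations is familiar from
communication-free nets \cite{Esp97}. The nets of Section~\ref{sec:parsing} are
modeled on the Cocke--Younger--Kasami parsing table.

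\paragraph{Structure.} Section~\ref{sec:nets} fixes the notation.
Section~\ref{sec:problems} presents the problems, the results we quote, and the
main theorem. Section~\ref{sec:summaries} defines summaries and proves their
uniqueness. Sections~\ref{sec:nl}, \ref{sec:logcfl}, and \ref{sec:p} treat the
problems that are complete for \NL, \LOGCFL, and \PT, respectively. Two
structural lemmas and the routine \NL{} lower bounds are proved in the
appendices.

\section{Free-Choice Nets: Syntax and Semantics}
\label{sec:nets}

A \emph{net} $N=(S,T,F)$ has finite sets $S$ of places and $T$ of transitions,
and a set $F\subseteq(S\times T)\cup(T\times S)$ of arcs. We write $\pre{x}$ and
$\post{x}$ for the inputs and outputs of a node or a set of nodes. Following
\cite{DE95}, we assume that nets are connected and have at least one place and
one transition.

A \emph{marking} $M\colon S\to\mathbb{N}$ enables $t$ if it marks every place of
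$\pre{t}$. Firing $t$ takes a token from each place of $\pre{t}$ and puts one on
each place of $\post{t}$. A \emph{system} $(N,M)$ is \emph{live} if from every
reachable marking every transition can become enabled, \emph{bounded} if it has
finitely many reachable markings, and \emph{reversible} if $M$ is reachable from
every reachable marking. A net is \emph{well-formed} if it is live and bounded
for some marking.

The \emph{incidence matrix} is given by
$\inc(s,t)=[s\in\post{t}]-[s\in\pre{t}]$. We identify a node with its unit
vector, so that $\inc t$ is the column of $t$. A rational vector $y$ with
$y\inc=0$ is an \emph{S-invariant}, and a rational vector $x$ with $\inc x=0$ is
a \emph{T-invariant}. A vector is \emph{positive} if all its entries are, and
\emph{semi-positive} if it is nonnegative and nonzero. A nonempty set
$R\subseteq S$ is a \emph{siphon} if $\pre{R}\subseteq\post{R}$, and a
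\emph{trap} if $\post{R}\subseteq\pre{R}$. A marking \emph{marks} $R$ if it puts
a token on some place of $R$.

\begin{definition}
A net is \emph{free-choice} if transitions that share an input place have the
same input places. Its \emph{clusters} are the connected components of the
undirected graph $(S\cup T,\,F\cap(S\times T))$. We write $C$ for the set of
clusters, and $S_c$ and $T_c$ for the places and transitions of a cluster $c$.
\end{definition}

These nets are also called extended free-choice. We have $\pre{t}=S_c$ for every
$t\in T_c$. In a strongly connected net, $S_c$ and $T_c$ are nonempty.

The \emph{dual} $N^\circ$ of $N$ is obtained by exchanging places with
transitions and reversing all arcs. It is again free-choice, it has the same
clusters, and its incidence matrix is the transpose of $\inc$.

Our running example is the following net.
\[
\begin{array}{lll}
t_1\colon s_1\to s_2 &\quad t_2\colon s_2,s_3\to s_1,s_4 &\quad t_3\colon s_2,s_3\to s_5\\
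t_4\colon s_5\to s_2,s_4 &\quad t_5\colon s_4\to s_3
\end{array}
\]
Its clusters are $r=\{s_1,t_1\}$, $u=\{s_2,s_3,t_2,t_3\}$, $v=\{s_5,t_4\}$, and
$w=\{s_4,t_5\}$. It is live and bounded for the marking $s_1+s_3$.

\section{Analysis Problems}
\label{sec:problems}

A \emph{workflow net} has a place $i$ without inputs and a place $o$ without
outputs, and all its nodes lie on paths from $i$ to $o$. It is \emph{sound} if,
starting from the marking $i$, every transition can become enabled, the marking
$o$ always stays reachable, and no other reachable marking marks $o$. The net
$\bar N$ is obtained by adding a transition $t^*\colon o\to i$. By \cite{Aal97},
$N$ is sound if and only if $(\bar N,i)$ is live and bounded.

We quote the following results, all of which are proved in \cite{DE95}.

\begin{fact}
\label{fact:fc}
Let $N$ be a free-choice net.
\begin{itemize}
\item[(a)] If $N$ is well-formed, then it is strongly connected.
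\item[(b)] (Rank Theorem) $N$ is well-formed if and only if it has a positive
S-invariant and a positive T-invariant, and $\inc$ has rank $|C|-1$. Hence $N$
is well-formed if and only if $N^\circ$ is.
\item[(c)] If $N$ is well-formed and $R$ is a minimal siphon, then every
transition of $\post{R}$ has exactly one input and exactly one output in $R$.
\item[(d)] $(N,M)$ is live and bounded if and only if $N$ is well-formed and $M$
marks every siphon.
\item[(e)] A live and bounded system $(N,M)$ is reversible if and only if $M$
marks every trap. This condition, and reachability in live, bounded, and
reversible free-choice systems, are decidable in polynomial time.
\end{itemize}
\end{fact}

From complexity theory we need the following.

\begin{fact}
\label{fact:cc}
\begin{itemize}
\item[(a)] \NL{} and \LOGCFL{} are closed under complement
\cite{Imm88,Sze88,BCDRT89}.
\item[(b)] A language is in \LOGCFL{} if and only if it is accepted by an
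alternating logspace machine that has an accepting computation tree of
polynomial size for every accepted input \cite{Ruz80}.
\end{itemize}
\end{fact}

By (b), \LOGCFL{} contains \NL{} and is closed under intersection. It is
contained in $\mathsf{NC}^2$, and so in deterministic space $O(\log^2 n)$.
Completeness always refers to logspace many-one reductions.

\begin{theorem}
\label{thm:main}
For free-choice nets:
\begin{itemize}
\item[(1)] Well-formedness is \NL-complete.
\item[(2)] Soundness of workflow nets is \NL-complete.
\item[(3)] Deciding whether a system is live and bounded is \LOGCFL-complete.
It remains so if the net is known to be well-formed.
\item[(4)] Reversibility of live and bounded systems is \PT-complete, and so is
reachability in live, bounded, and reversible systems.
\end{itemize}
\end{theorem}

\section{Summaries of Clusters}
\label{sec:summaries}

In this section $N$ is a strongly connected free-choice net.

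\subsection{Informal description}

Fix a root cluster $r$, and select one place in each cluster. Put a token on the
selected place of a cluster $c\neq r$, and play the token game with a relaxed
rule. A cluster may fire as soon as its selected place is marked, borrowing the
tokens it needs from its other places, and the root never fires. The game ends
when no selected place outside the root is marked. Under this rule tokens do not
wait for each other, and so a play is a tree.

In the running example, select $s_2$ in $u$ and put a token on it. One play fires
$t_2$ and $t_5$. Another fires $t_3$, $t_4$, $t_2$, and $t_5$ twice. Both have the
effect $s_1-s_2$. We show that this agreement characterizes well-formedness,
provided that the selection is suitable and that a fixed way of resolving the
choices terminates.

\subsection{Allocations and Selections}

\begin{definition}
An \emph{allocation} $\alpha$ picks a transition $\alpha(c)\in T_c$ for each
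cluster $c$, and a \emph{selection} $\beta$ picks a place $\beta(c)\in S_c$. We
define four directed graphs on $C$, possibly with self-loops. There is an edge
from $c$ to $d$
\begin{itemize}
\item in $G$, if some transition of $c$ has an output in $S_d$;
\item in $G_\alpha$, if $\alpha(c)$ has an output in $S_d$;
\item in $G^\beta$, if some transition of $c$ has the output $\beta(d)$;
\item in $G_\alpha^\beta$, if $\alpha(c)$ has the output $\beta(d)$.
\end{itemize}
Let $K\subseteq C$ be nonempty. We say that $\alpha$ \emph{leads to} $K$ if every
cluster has a path to $K$ in $G_\alpha$, and that $\beta$ \emph{leads from} $K$
if every cluster has a path from $K$ in $G^\beta$.
\end{definition}

Passing to $N^\circ$ exchanges allocations with selections and reverses all these
graphs. Since $G$ is strongly connected, an allocation given on $K$ extends to
one that leads to $K$: in every other cluster, pick a transition with an output
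in a cluster that is closer to $K$ in $G$. Dually, a selection given on $K$
extends to one that leads from $K$. For $K=\{r\}$, picking always the first
admissible node in the input order defines an allocation $\alpha_r$ and a
selection $\beta_r$.

\begin{definition}
A \emph{frame} is a triple $(r,\alpha,\beta)$ such that $\alpha$ leads to $r$ and
$\beta$ leads from $r$. Given a frame, we let $C'=C\setminus\{r\}$, and denote by
$H$ the subgraph of $G_\alpha^\beta$ induced by $C'$.
\end{definition}

A \emph{component} of a graph is a strongly connected component. It is a
\emph{top} component if no edge enters it, and a \emph{bottom} component if no
edge leaves it. The next two lemmas are proved in Appendix~\ref{app:structure}.

\begin{lemma}
\label{lem:comp}
Let $N$ be well-formed, let $\alpha$ be an allocation, and let $\beta$ be a
selection.
\begin{itemize}
\item[(a)] If $K$ is a top component of $G^\beta$, then $\beta(K)$ is a siphon,
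and every transition of a cluster of $K$ has exactly one output in $\beta(K)$.
\item[(b)] If $K$ is a bottom component of $G_\alpha$, then every place of a
cluster of $K$ has exactly one input in $\alpha(K)$.
\item[(c)] If $K$ is any component of $G^\beta$, then every transition of a
cluster of $K$ has at most one output in $\beta(K)$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{lem:frame}
Let $N$ be well-formed. For every frame, the rows $\beta(C')$ span the row space
of $\inc$, and $H$ is acyclic.
\end{lemma}

\subsection{Derivations and Unique Targets}

Fix a frame, and let $\nxt(t)=\{d\in C'\mid\beta(d)\in\post{t}\}$.

\begin{definition}
A \emph{derivation} of a cluster $c$ is a finite tree labeled by transitions. Its
root is labeled by some $t\in T_c$, and its immediate subtrees consist of one
derivation of $d$ for each $d\in\nxt(t)$. The \emph{vector} $x\in\mathbb{N}^T$ of
a derivation counts its labels, and its \emph{effect} is $\inc x$.
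\end{definition}

Derivations depend on $r$ and $\beta$, but not on $\alpha$. The following is our
counterpart of the unique-target property of \cite{DEH16}.

\begin{proposition}
\label{prop:unique}
Assume that the rows $\beta(C')$ span the row space of $\inc$, as is the case if
$N$ is well-formed. Then all derivations of a cluster have the same effect, and
all derivations of $r$ have effect $0$.
\end{proposition}
\begin{proof}
Let $x$ be the vector of a derivation of $c$, and let $d\in C'$. The nodes that
consume a token from $\beta(d)$ are those with a label in $T_d$. The nodes that
produce a token on $\beta(d)$ are in bijection with their children with a label
in $T_d$, that is, with the non-root nodes with such a label. So
$(\inc x)(\beta(d))=-[d=c]$. By assumption, these entries determine $\inc x$. If
$c=r$, they are all zero.
\end{proof}

If $H$ is acyclic, every $c\in C'$ has exactly one derivation that only uses
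allocated transitions. Its vector is
\[
x_c=\sum_{e\in C'}\pi(c,e)\,\alpha(e),
\]
where $\pi(c,e)$ is the number of paths from $c$ to $e$ in $H$, including the
path of length zero. We call $\sigma(c)=\inc x_c$ the \emph{summary} of $c$, and
put $x_r=0$ and $\sigma(r)=0$. Uniqueness of targets can now be tested one
transition at a time:
\begin{equation}
\inc t+\sum_{d\in\nxt(t)}\sigma(d)=\sigma(c)
\qquad\text{for all $c\in C$ and $t\in T_c$.}\tag{U}
\end{equation}

In the running example take $\alpha(u)=t_2$ and $\beta(u)=s_2$. The edges of $H$
are $v\to u$, $v\to w$, and $u\to w$. We get $\sigma(w)=s_3-s_4$,
$\sigma(u)=s_1-s_2$, and $\sigma(v)=s_1+s_3-s_5$. For $t_3$, condition (U) reads
$(s_5-s_2-s_3)+\sigma(v)=\sigma(u)$, which is true.

\begin{proposition}
\label{prop:criterion}
For every frame, the following are equivalent:
\begin{itemize}
\item[(1)] $N$ is well-formed;
\item[(2)] $H$ is acyclic and (U) holds;
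\item[(3)] $H$ is acyclic and $\inc$ has rank $|C|-1$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) implies (3) by Fact~\ref{fact:fc}(b) and Lemma~\ref{lem:frame}.

Assume that $H$ is acyclic. In a topological order, the submatrix of $\inc$ with
rows $\beta(C')$ and columns $\alpha(C')$ is triangular with diagonal entries
$-1$. So the rows $\beta(C')$ are independent. If (3) holds, they span the row
space, and (U) follows from Proposition~\ref{prop:unique}, because the left side
of (U) is the effect of a derivation of $c$. Conversely, (U) expresses every
column as a combination of the columns $\alpha(C')$, which gives (3). So (2) and
(3) are equivalent.

It remains to derive (1) from (2) and (3). We first construct for every cluster
$c$ a vector $p_c\geq 0$ with $\inc p_c=-\sigma(c)$, by induction on the distance
from $r$ in $G^\beta$. Let $p_r=0$. For $d\neq r$ there is a cluster $c$ at
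smaller distance and a transition $t\in T_c$ with $d\in\nxt(t)$. By (U) we can
take
\[
p_d=p_c+t+\sum_{e\in\nxt(t)\setminus\{d\}}x_e .
\]
Again by (U), for every $c$ and $t\in T_c$ the vector
$p_c+t+\sum_{d\in\nxt(t)}x_d$ is a nonnegative T-invariant, and its $t$-entry is
positive. The sum of these vectors is a positive T-invariant.

Now $(r,\beta,\alpha)$ is a frame of $N^\circ$, and it satisfies (3), because $H$
is reversed and $\inc$ is transposed. So $N^\circ$ has a positive T-invariant as
well, and this is a positive S-invariant of $N$. By Fact~\ref{fact:fc}(b), $N$ is
well-formed.
\end{proof}

\section{Deciding Well-Formedness and Soundness}
\label{sec:nl}

To evaluate (U) we have to count paths in an acyclic graph. In general these
numbers are exponential, and no method is known to compare them in \NL. In a
well-formed net they can still exceed one, since the running example has
$\pi(v,w)=2$. However, we show that a path is determined by its endpoints and at
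most one of its edges.

\subsection{Counting Paths}

Call an edge of $H$ \emph{internal} if its endpoints lie in the same component of
$G^\beta$, and \emph{external} otherwise. In the example, $v\to u$ is internal
and the two edges into $w$ are external.

\begin{lemma}
\label{lem:paths}
Let $N$ be well-formed. Every frame has the following properties.
\begin{itemize}
\item[(P1)] At most one internal edge leaves each vertex of $H$.
\item[(P2)] If $c\to d$ is an external edge, and $R$ is the set of vertices
reachable from $d$ in $H$, then no vertex of $H$ has two predecessors in $R$.
\end{itemize}
\end{lemma}
\begin{proof}
(P1) follows from Lemma~\ref{lem:comp}(c).

For (P2), take a simple path $r=c_0,\ldots,c_m=c$ of $G^\beta$, and put
$c_{m+1}=d$. Since the edge $c\to d$ is external, $G^\beta$ has no path from $d$
to $c$. So none of $c_0,\ldots,c_m$ belongs to $R$.

Define an allocation $\alpha'$ as follows. For $0\leq j\leq m$ let $\alpha'(c_j)$
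be a transition of $c_j$ with the output $\beta(c_{j+1})$, and let
$\alpha'=\alpha$ elsewhere. Every cluster has a path to $d$ in $G_{\alpha'}$:
follow a path of $G_\alpha$ towards $r$ until it first meets some $c_j$, and
continue with $c_{j+1},\ldots,c_{m+1}$. Hence the component $K$ of $d$ in
$G_{\alpha'}$ is a bottom component.

Since $\alpha'$ and $\alpha$ agree on $R$, we have $R\subseteq K$. If a vertex $e$
had two predecessors in $R$, then $e\in R$, and $\beta(e)$ would have two inputs
in $\alpha'(K)$. This contradicts Lemma~\ref{lem:comp}(b).
\end{proof}

Write $c\Rightarrow e$ if $H$ has a path from $c$ to $e$ that uses only internal
edges, possibly none.

\begin{lemma}
\label{lem:count}
If $H$ is acyclic and satisfies (P1) and (P2), then
\[
\pi(c,e)=[c\Rightarrow e]+
\bigl|\{\text{external edges } c'\to d \mid c\Rightarrow c'
\text{ and $H$ has a path from $d$ to $e$}\}\bigr| .
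\]
\end{lemma}
\begin{proof}
By (P1) and acyclicity, there is at most one path of internal edges between two
given vertices. This accounts for the first summand. Any other path has a first
external edge $c'\to d$. The part before this edge is unique for the same
reason. The part after it is unique by (P2) and acyclicity, as one sees by
following it backwards from $e$. Conversely, each edge counted on the right is
the first external edge of a path from $c$ to $e$.
\end{proof}

\subsection{The Algorithm and its Space Analysis}

\begin{algorithm}[ht]
\caption{Well-formedness test for a free-choice net $N$}
\label{alg:wf}
\begin{algorithmic}[1]
\State \textbf{if} $N$ is not strongly connected \textbf{then} reject
\State let $r$ be the first cluster, and use the frame $(r,\alpha_r,\beta_r)$
\State \textbf{if} $H$ has a cycle, or violates (P1) or (P2) \textbf{then} reject
\ForAll{$c\in C$, $t\in T_c$, and $s\in S$}
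\State compute the $s$-entry of both sides of (U) by Lemma~\ref{lem:count}
\State \textbf{if} they differ \textbf{then} reject
\EndFor
\State accept
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:wf}
Algorithm~\ref{alg:wf} accepts exactly the well-formed nets, and can be
implemented in \NL.
\end{theorem}
\begin{proof}
A well-formed net passes lines 1 and 3 by Fact~\ref{fact:fc}(a) and
Lemmas~\ref{lem:frame} and~\ref{lem:paths}. For every net that passes these
lines, the formula of Lemma~\ref{lem:count} is valid. So correctness follows from
Proposition~\ref{prop:criterion}.

The frame and the graphs are not stored, but recomputed on demand. Call a
predicate \emph{easy} if its arguments are the input and $O(\log n)$ further
bits, where $n$ is the input size, and it belongs to \NL. We use two closure
properties. First, a predicate decided by a logspace machine with calls to easy
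predicates is easy, since by Fact~\ref{fact:cc}(a) each answer can be guessed and
verified. Second, if the edge relation of a graph on the nodes or clusters of $N$
is easy, then so is the existence of a path, with or without a bound on its
length.

We name a cluster by its first place, so the edge relation of $G$ is decidable in
logarithmic space. A fixed number of applications of the closure properties shows
that the following are easy, in this order:
\begin{itemize}
\item the distances in $G$, and the predicates $\alpha_r(c)=t$ and
$\beta_r(c)=s$;
\item edges and paths of $G_{\alpha_r}$, $G^{\beta_r}$, and $H$;
\item being an internal edge, and the relation $\Rightarrow$;
\item the tests of line 3.
\end{itemize}
By Lemma~\ref{lem:count}, $\pi(c,e)$ is at most $1+|C|^2$, and is computed by
counting positive answers to easy queries. Finally,
$\sigma(c)(s)=\sum_{e\in C'}\pi(c,e)\,\inc(s,\alpha_r(e))$ for $c\in C'$. So all
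partial sums in line 5 have absolute value $O(|C|^4)$, and fit into logarithmic
space.
\end{proof}

\subsection{The Workflow Case}

Let $N$ be a free-choice workflow net. Then $\bar N$ is strongly connected and
free-choice, and $r=\{o,t^*\}$ is one of its clusters. The marking $o$ enables
only $t^*$, which leads to the marking $i$. So $N$ is sound if and only if
$(\bar N,o)$ is live and bounded. For this particular marking, the condition on
siphons reduces to an acyclicity test.

\begin{proposition}
\label{prop:sound}
Let $\alpha$ be an allocation of $\bar N$ that leads to $r$. Then $N$ is sound if
and only if $\bar N$ is well-formed and every cycle of $G_\alpha$ contains $r$.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:fc}(d), it suffices to show for well-formed $\bar N$ that every
siphon contains $o$ if and only if every cycle of $G_\alpha$ contains $r$.

Assume that some siphon avoids $o$. Then so does a minimal siphon $R$. Let $D$ be
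the set of clusters that meet $R$. We have $r\notin D$. By
Fact~\ref{fact:fc}(c), every cluster of $D$ has a $G_\alpha$-successor in $D$. So
$D$ contains a cycle of $G_\alpha$.

Assume now that every siphon contains $o$, and that $\gamma$ is a simple cycle of
$G_\alpha$ avoiding $r$. For each edge $c\to d$ of $\gamma$ let $\beta(d)\in S_d$
be an output of $\alpha(c)$. Extend $\beta$ to a selection that leads from the
vertex set of $\gamma$. The component $K$ of $G^\beta$ containing $\gamma$ is a
top component. By Lemma~\ref{lem:comp}(a), $\beta(K)$ is a siphon, and so
$r\in K$. Therefore $\beta$ leads from $r$, and $(r,\alpha,\beta)$ is a frame. Its
graph $H$ contains $\gamma$, contradicting Lemma~\ref{lem:frame}.
\end{proof}

For $\alpha=\alpha_r$, both conditions are in \NL{} by Theorem~\ref{thm:wf} and
its proof. Together with the lower bounds of Appendix~\ref{app:nl}, this proves
parts (1) and (2) of Theorem~\ref{thm:main}.

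\section{Deciding Liveness and Boundedness}
\label{sec:logcfl}

It is convenient to work in the dual net, where the question concerns
T-invariants.

\begin{definition}
The \emph{loop problem} asks, given a free-choice net $N$ and a set
$U\subseteq T$, whether $N$ is well-formed and has a semi-positive T-invariant
whose support is contained in $U$.
\end{definition}

\begin{lemma}
\label{lem:dual}
Let $N$ be a well-formed free-choice net. Then $(N,M)$ is live and bounded if and
only if $(N^\circ,\{s\mid M(s)=0\})$ is a negative instance of the loop problem.
\end{lemma}
\begin{proof}
The net $N^\circ$ is well-formed, and its T-invariants are the S-invariants of
$N$. The support of a semi-positive S-invariant is a siphon. Conversely, every
siphon contains a minimal one, whose characteristic vector is an S-invariant by
Fact~\ref{fact:fc}(c). Now apply Fact~\ref{fact:fc}(d).
\end{proof}

We will repeatedly use that the support of a semi-positive T-invariant is
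\emph{forward closed}: every output place of a transition in the support has an
output transition in the support.

\subsection{Small Derivations}

A T-invariant is a global object, in which all places have to be balanced at
once. By Proposition~\ref{prop:unique}, it is enough to balance the selected
places, and this can be checked independently on the branches of a tree. The next
proposition shows that a small tree suffices.

\begin{proposition}
\label{prop:small}
Let $N$ be well-formed and $U\subseteq T$. The following are equivalent, where
derivations of $r$ refer to the root $r$ and the selection $\beta_r$.
\begin{itemize}
\item[(1)] Some semi-positive T-invariant has its support in $U$.
\item[(2)] Some cluster $r$ has a derivation with labels in $U$.
\item[(3)] Some cluster $r$ has a derivation with labels in $U$ and at most $|C|$
nodes.
\end{itemize}
\end{proposition}
\begin{proof}
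Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:unique}.

Assume (1), and let $D$ be the set of clusters that meet the support of the
invariant. Choose an allocation $\alpha$ that picks a transition of the support in
every cluster of $D$. By forward closure, no edge of $G_\alpha$ leaves $D$, and so
$D$ contains a bottom component $K$. Change $\alpha$ outside $K$ so that it leads
to $K$. Then $K$ is still a bottom component. Pick $r\in K$ and let
$\beta=\beta_r$. Then $(r,\alpha,\beta)$ is a frame, and its graph $H$ is acyclic
by Lemma~\ref{lem:frame}.

Therefore $r$ has a derivation that only uses transitions allocated by $\alpha$.
Its nodes correspond to the paths of $G_\alpha^\beta$ that start at $r$ and do not
return to $r$. These paths stay in $K$, so the labels belong to
$\alpha(K)\subseteq U$. By Lemma~\ref{lem:comp}(b), every cluster of $K$ has
exactly one $G_\alpha^\beta$-predecessor in $K$. So no two of these paths end at
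the same cluster, and the derivation has at most $|K|$ nodes.
\end{proof}

\begin{theorem}
\label{thm:upper}
The loop problem is in \LOGCFL. So is the problem of deciding whether a
free-choice system is live and bounded.
\end{theorem}
\begin{proof}
We describe an alternating logspace machine for the loop problem. It first
verifies that $N$ is well-formed, by Theorem~\ref{thm:wf}. It then guesses a
cluster $r$ and calls $\textsc{Derive}(r)$.

The procedure $\textsc{Derive}(c)$ guesses a transition $t\in T_c\cap U$, and
branches universally over all clusters $d$. Each branch determines whether
$d\in\nxt(t)$ with respect to $r$ and $\beta_r$. This predicate is easy, so the
answer can be guessed and verified along a computation path of polynomial length.
If $d\notin\nxt(t)$ the branch accepts, and otherwise it continues with
$\textsc{Derive}(d)$. No call returns, and so the machine needs no stack.

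An accepting tree exists if and only if $N$ is well-formed and
Proposition~\ref{prop:small}(2) holds. In that case, by
Proposition~\ref{prop:small}(3), some accepting tree contains at most $|C|$ calls,
and so has polynomial size. The first claim follows from Fact~\ref{fact:cc}(b).

The second claim follows from Theorem~\ref{thm:wf}, Lemma~\ref{lem:dual}, and the
closure of \LOGCFL{} under complement and intersection.
\end{proof}

\subsection{Parsing Nets}
\label{sec:parsing}

Intuitively, a parser has unique targets too. However a nonterminal is expanded
over an interval of the input, it ends up covering exactly the positions of the
interval. We turn this observation into a lower bound.

Fix a grammar in Chomsky normal form with axiom $X_0$, and let
$w=w_1\cdots w_m$ be a nonempty word.

\begin{definition}
An \emph{item} is a triple $(X,j,k)$ of a nonterminal and integers
$0\leq j<k\leq m$, where $X=X_0$ if $(j,k)=(0,m)$. The places of the
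\emph{parsing net} $N_w$ are the items and $f_1,\ldots,f_m$. Its transitions are:
\begin{itemize}
\item a \emph{split} $(X,j,k)\to(Y,j,\ell),(Z,\ell,k)$ for every item $(X,j,k)$,
every $j<\ell<k$, and all nonterminals $Y,Z$;
\item a \emph{leaf} $(X,k-1,k)\to f_k$ for every item $(X,k-1,k)$;
\item the \emph{join} $f_1,\ldots,f_m\to(X_0,0,m)$.
\end{itemize}
The set $U_w$ contains the join, the splits such that $X\to YZ$ is a production,
and the leaves such that $X\to w_k$ is a production.
\end{definition}

\begin{lemma}
\label{lem:parse}
$N_w$ is a well-formed free-choice net, and $(N_w,U_w)$ is a positive instance of
the loop problem if and only if the grammar generates $w$.
\end{lemma}
\begin{proof}
The join is the only transition with several input places, and it shares none of
them. So the net is free-choice.

Start with one token on $(X_0,0,m)$. Associate the interval $(j,k]$ to the item
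$(X,j,k)$, and the interval $(k-1,k]$ to $f_k$. In every reachable marking, the
intervals of the tokens partition $(0,m]$, and so the system is bounded. From any
such marking, splits and leaves lead to $f_1+\cdots+f_m$, and the join restores
the initial marking. From there every item can be marked by at most two splits.
So the system is live. Every node lies on a cycle through the join, and so the
net is also connected.

If the grammar generates $w$, then the transitions of a parse tree, followed by
the join, lead from the initial marking to itself. Counting them gives a
semi-positive T-invariant with support in $U_w$.

Conversely, let $V\subseteq U_w$ be the support of a semi-positive T-invariant. By
forward closure and induction on $k-j$, if an item $(X,j,k)$ has an output
transition in $V$, then $X$ derives $w_{j+1}\cdots w_k$. Splits make intervals
shorter, so following outputs from any transition of $V$ shows that the join
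belongs to $V$. Hence $(X_0,0,m)$ has an output transition in $V$, and $X_0$
derives $w$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Deciding whether a free-choice system is live and bounded is \LOGCFL-hard, even
for well-formed nets.
\end{theorem}
\begin{proof}
Let $A\in\LOGCFL$. By Fact~\ref{fact:cc}(a), the complement of $A$ reduces to a
context-free language $L$. Fix a grammar in Chomsky normal form for the nonempty
words of $L$. Map a nonempty word $w$ to the system $(N_w^\circ,M_w)$, where $M_w$
puts one token on every place of $N_w^\circ$ outside $U_w$, and none on the
others. This takes logarithmic space. The net is well-formed by
Lemma~\ref{lem:parse} and Fact~\ref{fact:fc}(b). By Lemmas~\ref{lem:dual}
and~\ref{lem:parse}, the system is live and bounded if and only if $w\notin L$.
The empty word is mapped to a fixed system with the appropriate answer.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove part (3) of
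Theorem~\ref{thm:main}. Each cluster of $N_w^\circ$ has a single place or a single
transition, and so the lower bound also holds for the original, non-extended
definition of free-choice nets.

\section{Deciding Reversibility and Reachability}
\label{sec:p}

By Fact~\ref{fact:fc}, liveness asks whether all siphons are marked, and
reversibility asks whether all traps are marked. The two conditions look
symmetric. However, minimal siphons of well-formed nets are supports of
invariants, while minimal traps need not be, and so summaries do not apply to
traps. We show that traps can evaluate arbitrary circuits.

We reduce from the monotone circuit value problem, which is \PT-complete
\cite{Gol77}. Gates are constants, AND gates of any fan-in, and OR gates of fan-in
two. Given a circuit, add a constant $0$, an AND gate that reads this constant and
all old gates, and an OR gate $z$ that reads this AND gate and the old output.
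Then $z$ has the value of the old output.

Introduce a \emph{wire} from a gate to each of its inputs, using two wires if an
input is read twice. Add also a wire from each constant $0$ to $z$. Gates other
than OR gates are \emph{plain}. An \emph{OR wire} is a wire leaving an OR gate.
Observe that every cycle of wires passes through the OR gate $z$.

The net $N$ is defined as follows.
\begin{itemize}
\item Every wire $e$ has places $p_e$ and $q_e$. An OR wire also has a place
$p'_e$ and a transition $u_e\colon p'_e\to p_e$.
\item A plain gate $g$ has one transition $t_g$. An OR gate has one transition
$t_e$ for each of the two wires $e$ leaving it.
\item Every transition of a gate $g$ has the input $p_e$ and the output $q_e$ for
each wire $e$ entering $g$, and the input $q_e$ for each wire $e$ leaving $g$.
\item In addition, $t_g$ has the output $p_e$ for each wire $e$ leaving $g$, and
$t_e$ has the outputs $p_e$ and $p'_f$, where $f$ is the other wire leaving its
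gate.
\end{itemize}
The marking $M$ puts one token on every $q_e$ and every $p'_e$. The net is
connected and free-choice, and $(N,M)$ can be computed in logarithmic space.

\begin{lemma}
\label{lem:circuit}
$(N,M)$ is live and bounded. It is reversible if and only if $z$ has value $1$.
\end{lemma}
\begin{proof}
Every transition has as many inputs as outputs, and so the all-ones vector is an
S-invariant. Let $k$ be the number of OR gates. There is a cluster for each gate
and for each $u_e$, and so there are $|C|+k$ transitions. Consider the equation
$\inc x=0$. The rows $q_e$ say that the entries of each gate have the same sum.
The rows $p'_f$ say that $x(u_f)=x(t_e)$, where $e,f$ are the two wires leaving an
OR gate. The rows $p_e$ follow from these. So the T-invariants form a space of
dimension $k+1$, which contains a positive vector. The rank is $|C|-1$, and $N$ is
well-formed.

An unmarked siphon consists of places $p_e$. None of these wires is an OR wire,
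because the only input of $u_e$ is marked. So each of them leaves a plain gate,
which by the siphon property is entered by another of them. This yields a cycle of
wires through plain gates, which is impossible. By Fact~\ref{fact:fc}(d), $(N,M)$
is live and bounded.

Assume that $z$ has value $0$. Let $R$ be the set of all $p_e$ such that $e$ enters
a gate of value $0$. It is nonempty and unmarked. Every plain gate of value $0$ has
a wire to a gate of value $0$, and both wires of an OR gate of value $0$ lead to
such gates. So $R$ is a trap.

Assume that $z$ has value $1$, and that $R$ is an unmarked trap. Then $R$ consists
of places $p_e$. Let $Z\neq\emptyset$ be the set of gates entered by these wires.
By the trap property, a plain gate of $Z$ has a wire into $Z$, and an OR gate of
$Z$ has both wires into $Z$. Induction on the circuit shows that no gate of value
$1$ belongs to $Z$. So $z\notin Z$, and hence no constant belongs to $Z$. A second
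induction gives $Z=\emptyset$, a contradiction.

The claim now follows from Fact~\ref{fact:fc}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Both problems are in \PT{} by Fact~\ref{fact:fc}(e), and reversibility is \PT-hard
by Lemma~\ref{lem:circuit}.

For reachability, let $M_0$ be obtained from $M$ by firing every $u_e$ once. Then
$(N,M_0)$ is live and bounded, and $M_0$ marks exactly the places $q_e$ and the
places $p_e$ of the OR wires. Suppose that $R$ is a trap not marked by $M_0$. It
contains no $p'_e$, because the only output of $u_e$ is marked. So it consists of
places $p_e$ of wires that leave plain gates. By the trap property, each of these
wires enters a gate that is left by another of them. This again yields a cycle of
wires through plain gates. So there is no such trap, and $(N,M_0)$ is reversible.

Since $M_0$ is reachable from $M$ and $(N,M_0)$ is reversible, $M$ is reachable
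from $M_0$ if and only if $(N,M)$ is reversible. By Lemma~\ref{lem:circuit}, this
is the case if and only if $z$ has value $1$.
\end{proof}

\section{Conclusion}

We have shown that the classical polynomial problems of free-choice theory fall
into three complexity classes. Well-formedness and workflow soundness are as hard
as graph reachability. Liveness and boundedness is as hard as context-free
parsing. Reversibility and reachability are as hard as circuit evaluation. In
particular, the first three problems have polylogarithmic parallel algorithms, and
the last two have none unless $\mathsf{NC}=\PT$.

The upper bounds rest on the uniqueness of targets
(Proposition~\ref{prop:unique}), together with two bounds on derivations
(Lemma~\ref{lem:paths} and Proposition~\ref{prop:small}). The systems built in our
\LOGCFL{} and \PT{} lower bounds may put several tokens on a place. We have not
determined the exact complexity of the corresponding questions for safe systems.

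\appendix

\section{Appendix: Components and Frames}
\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(a) Let $t\in T_c$ have the output $\beta(d)$ with $d\in K$. Then $c\to d$ is an
edge of $G^\beta$. So $c\in K$, and $t$ has the input $\beta(c)\in\beta(K)$. Hence
$\beta(K)$ is a siphon.

This siphon is minimal. Indeed, if a siphon $R\subseteq\beta(K)$ contains
$\beta(d)$, and $c\to d$ is an edge of $G^\beta$, then some transition of $c$ has
an input in $R$, which can only be $\beta(c)$. Since $K$ is strongly connected,
$R=\beta(K)$. Every transition of a cluster of $K$ has an input in $\beta(K)$, and
so Fact~\ref{fact:fc}(c) applies to it.

(b) This is (a) for the well-formed net $N^\circ$.

(c) Extend the restriction of $\beta$ to $K$ to a selection $\beta'$ that leads
from $K$. The edges between clusters of $K$ are the same in $G^\beta$ and
$G^{\beta'}$. So $K$ is contained in a component $K'$ of $G^{\beta'}$. Since every
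cluster is reachable from $K'$, it is a top component. Apply (a) to $K'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
We proceed in three steps.

\medskip\noindent\textbf{Claim 1.} The columns $\alpha(C')$ are linearly
independent.

Let $y$ be a positive S-invariant. For a set $R$ of places write
$y(R)=\sum_{s\in R}y(s)$, and define
\[
P(c,d)=y(\post{\alpha(c)}\cap S_d)\,/\,y(S_c).
\]
Since $y\inc=0$, the matrix $P$ is stochastic, and its positive entries are the
edges of $G_\alpha$. Let $P'$ be its restriction to $C'$. Since every cluster has a
path to $r$, the powers of $P'$ converge to $0$.

Assume that $\sum_{c\in C'}\lambda_c\,\inc\alpha(c)=0$, and let
$\mu_c=\lambda_c\,y(S_c)$. For $d\in C'$, adding the rows $s\in S_d$ of this
equation with weights $y(s)$ gives $\sum_{c\in C'}\mu_cP(c,d)=\mu_d$. So
$\mu=\mu P'$. This forces $\mu=0$, and hence $\lambda=0$.

\medskip\noindent\textbf{Claim 2.} The rows $\beta(C')$ span the row space, and
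the submatrix $B$ with rows $\beta(C')$ and columns $\alpha(C')$ is nonsingular.

By Claim 1 for the frame $(r,\beta,\alpha)$ of $N^\circ$, these rows are
independent. Their number is $|C|-1$, which is the rank of $\inc$, and so they
span the row space. If $B\lambda=0$, then $\sum_{c\in C'}\lambda_c\,\inc\alpha(c)$
vanishes on the rows $\beta(C')$, and therefore on all rows. By Claim 1,
$\lambda=0$.

\medskip\noindent\textbf{Claim 3.} $H$ is acyclic.

Let $A$ be the adjacency matrix of $H$. Then $A-I$ is the transpose of $B$.
Suppose that a component $K$ of $H$ contains a cycle. Since $K$ lies within a
component of $G^\beta$, Lemma~\ref{lem:comp}(c) shows that each vertex of $K$ has
at most one successor in $K$, and so exactly one. Hence the diagonal block of
$A-I$ for $K$ has row sums zero, and is singular. But $A-I$ is block triangular
with respect to the components of $H$, and so $B$ is singular too. This
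contradicts Claim 2.
\end{proof}

\section{Appendix: Hardness for NL}
\label{app:nl}

\emph{Well-formedness.} Given a directed graph and distinct vertices $a$ and $b$,
add an edge from every other vertex to $a$, and from $b$ to every other vertex.
The new graph is connected, and it is strongly connected if and only if the
original graph has a path from $a$ to $b$. Regard its vertices as places and its
edges as transitions. This gives a free-choice net. If the net is strongly
connected, then any marking with a single token is live and bounded. Otherwise it
is not well-formed, by Fact~\ref{fact:fc}(a).

\medskip\noindent
\emph{Soundness.} We reduce from acyclicity of directed graphs, which is
\NL-complete. Given a nonempty graph, regard its vertices as transitions and its
edges as places. Add places $i$ and $o$, a transition \emph{start} with input $i$,
and a transition \emph{end} with output $o$. For each vertex $v$, add a place from
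\emph{start} to $v$ and a place from $v$ to \emph{end}. The result is a workflow
net. No place has two output transitions, and so it is free-choice.

If the graph has a cycle, then the transitions of the cycle can never fire, and
the net is unsound. If the graph is acyclic, then every maximal firing sequence
from $i$ fires each transition exactly once, with \emph{end} last, and leads to
the marking $o$. So the net is sound.

\end{document}
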